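\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fP}{\mathfrak P}
\newcommand{\rH}{\mathrm H}
\newcommand{\rP}{\mathrm P}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hA}{\widehat A}
\newcommand{\LT}{\chi_{\mathrm{LT}}}
\newcommand{\ran}{r_{\mathrm{an}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rec}{rec}
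\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Plectic Heegner classes for every prime, and their reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Fornea's plectic Heegner classes for every prime $p$, with no hypothesis on the residual representation or on the conductor away from the chosen $p$-adic primes. We show unconditionally that they recover mock plectic invariants and plectic Heegner points. We then prove an explicit reciprocity law: the singular parts of a class of rank $r$ are plectic Heegner points of rank $r-2$. Fornea conjectured that the class is Selmer exactly when the analytic rank is at least $r$. We prove this for $r\le 3$ and give counterexamples for every $r\ge 4$.
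\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given an elliptic curve over a totally real field and a set of $r-1$ primes above $p$, Fornea \cite{For} constructs a \emph{plectic Heegner class}. It is a global Galois cohomology class with coefficients in a tensor product of groups of local points, and it should be a regulator when the rank is $r$. His construction descends classes from a nearly ordinary tower of Jacobians, and requires $p\ge5$ and a large residual image. The comparison with the invariants of \cite{DF}, \cite{FG} and \cite{FGIw} requires further hypotheses.

This article removes these hypotheses. We obtain the class by restricting to CM points a single \'etale cohomology class on a Shimura curve, characterized by its Hecke eigenvalues and by its relation to the modular parametrization. Since this class lives on the whole curve, it can be studied on an integral model. In this way we determine exactly when plectic Heegner classes are Selmer.

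Section \ref{intro:classes} states the results on the classes, Section \ref{intro:conj} applies them to Fornea's conjecture, and Section \ref{intro:overview} outlines the proofs.

\subsection{Plectic Heegner classes}\label{intro:classes}
Let $p$ be any prime, $F$ a totally real field with adeles $\A$, and $A_{/F}$ a modular elliptic curve with automorphic representation $\Pi$. Put $V^\circ=T_p(A)$ and $V=V_p(A)$. Let $E/F$ be a quadratic CM extension, $T=E^\times/F^\times$ the associated torus, and $\chi$ a finite order character of $[T]=T(F)\backslash T(\A^\infty)$, cutting out the field $L/E$. Reciprocity maps send uniformizers to geometric Frobenius elements. We fix embeddings of $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$. A superscript $\chi$ denotes the $\chi$-eigenspace after extending scalars to $\overline\Q_p$.

Let $\Sigma(\chi)$ be the finite set of places $v$ with $\Hom_{T(F_v)}(\Pi_v,\chi_v)=0$. By the theorem of Tunnell and Saito, the sign of $L(A/E,\chi,s)$ is $(-1)^{|\Sigma(\chi)|}$. The set $\Sigma(\chi)$ contains the Archimedean places and
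\[
\Sigma_p^-:=\{\p\mid p\ :\ \p\text{ is inert in }E,\ A\text{ is multiplicative at }\p,\ \chi\text{ is unramified at }\p\}.
\]
We suppose $\Sigma_p^-\neq\emptyset$, since otherwise only classical Heegner points occur.

\begin{definition}
For $\Sigma\subseteq\Sigma_p^-$ let $\BB(\Sigma)$ be the quaternion algebra over $\A$ ramified at $\Sigma(\chi)\setminus\Sigma$. We call $\Sigma$ \emph{coherent} if this ramification set has even cardinality, and \emph{incoherent} otherwise. We write $\pi(\Sigma)$ for the prime-to-$\Sigma$ part of the transfer of $\Pi$ to $\BB(\Sigma)$, with its rational structure (see Section \ref{sec:shimura}).
\end{definition}

For $\p\in\Sigma_p^-$ fix an $E$-embedding $\overline\Q\to\overline E_\p$; it sends $L$ into $E_\p$. Tate's uniformization identifies $\hA_\p:=\rH^1_f(E_\p,V)$ with $\OO_{E,\p}^\times\widehat\otimes\,\Q_p$, and its dual $\hA_\p^*$ with $\Hom_{\mathrm{ct}}(\OO_{E,\p}^\times,\Q_p)$. We view elements of $\hA_\Sigma:=\bigotimes_{\p\in\Sigma}\hA_\p$ as multilinear functions of $\lambda=(\lambda_\p)\in\prod_{\p\in\Sigma}\hA_\p^*$. Throughout, $\cS$ is an incoherent set and $r=|\cS|+1$.

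\begin{thmx}\label{thmA}
With no further hypothesis, every $f\in\pi(\cS)$ determines a plectic Abel--Jacobi map $\varphi_f$ on CM points and a plectic Heegner class
\[
\kappa^\chi_\cS(f)\ \in\ \hA_\cS\otimes_{\Q_p}\rH^1(L,V)^\chi .
\]
When the map and the class of \cite{For} are defined, they are the ones attached to the newvector.
\end{thmx}

The characterization behind this statement is Theorem \ref{thm:lift}. In \cite{For} one assumes that $p\ge5$, that the image of Galois on $A[p]$ contains $\mathrm{SL}_2(\mathbb F_p)$, and that the conductor of $A$ is prime to those of $E/F$ and $\chi$ and has square-free inert part. Theorem \ref{thmA} includes $p=2,3$ and reducible $A[p]$.

\subsubsection{Relation to previous constructions}
Let $\sigma_\p$ generate $\Gal(E_\p/F_\p)$, and let $\varepsilon_\p$ be $1$ or $-1$ according as the reduction of $A$ at $\p$ is split or not. For a coherent set $S$ and $f\in\pi(S)$ our construction yields an element $\rP^\chi_S(f)\in\hA_S\otimes\overline\Q_p$. In the setting of Fornea--Gehrmann \cite{FG} it is their plectic Heegner point. For $S=\emptyset$ it is a toric period.

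\begin{thmx}\label{thmB}
Let $f\in\pi(\cS)$.
\begin{enumerate}
\item The class $\prod_{\p\in\cS}(1-\varepsilon_\p\sigma_\p)\,\kappa^\chi_\cS(f)$ is the mock plectic invariant of Section \ref{sec:mock}.
\item Let $w\in\Sigma_p^-\setminus\cS$ and $S=\cS\cup\{w\}$. There is an isomorphism $\theta^w\colon\pi(\cS)\to\pi(S)$, equivariant away from $S$, such that $\loc_w\kappa^\chi_\cS(f)=\rP^\chi_S(\theta^wf)$.
\end{enumerate}
\end{thmx}

As in \cite{For}, the point in (2) is formed with the fixed point of $T$ that uniformizes the CM point at $w$. These formulas appear in \cite{For}, the first for $F=\Q$, under additional assumptions on the conductor, on $F_w$ and on the Tate period at $w$.

\subsubsection{The reciprocity law}
Over $E_\p$ there is an exact sequence $0\to\Z_p(1)\to V^\circ\to\Z_p\to0$. Projecting to the quotient and composing with $\rec$ on units defines
\[
\partial_\p\colon\rH^1(E_\p,V)\longrightarrow\hA_\p^* .
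\]
Up to sign this map is Tate's pairing with $\rH^1_f(E_\p,V)$, so its kernel is $\rH^1_f(E_\p,V)$. Put $\bar\lambda_\p(z)=\lambda_\p(\bar z)$, and let $\lambda^\p$ be $\lambda$ with its $\p$-component removed.

\begin{thmx}\label{thmC}
The class $\kappa^\chi_\cS(f)$ satisfies the Bloch--Kato condition at all places not above $\cS$. For each $\p\in\cS$ there is an isomorphism $\theta_\p\colon\pi(\cS)\to\pi(\cS\setminus\p)$, equivariant away from $\cS$, such that
\[
\partial_\p\big(\kappa^\chi_\cS(f)(\lambda)\big)=\rP^\chi_{\cS\setminus\p}(\theta_\p f)(\lambda^\p)\cdot\bar\lambda_\p .
\]
In particular, $\kappa^\chi_\cS(f)$ is Selmer if and only if $\rP^\chi_{\cS\setminus\p}(\theta_\p f)=0$ for every $\p\in\cS$.
\end{thmx}

Here \emph{Selmer} means lying in $\hA_\cS\otimes\rH^1_f(L,V)^\chi$. The closest earlier result concerns $F=\Q$, $r=2$ and $\bar\lambda_p=-\lambda_p$: Darmon--Fornea \cite[Section 3.7]{DF} show that the mock plectic invariant fails to be Selmer exactly when the central $L$-value is non-zero. That case goes back to Bertolini--Darmon \cite{BD97}; see also \cite{FGIw}. Theorems \ref{thmC} and \ref{thmB}(2) have the shape of the two reciprocity laws of \cite{BD05}, with primes above $p$ in place of admissible primes.

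\subsection{The Selmer conjecture}\label{intro:conj}
Up to scalars there is a unique non-zero $\chi$-equivariant linear form on $\pi(\Sigma)\otimes\overline\Q$. A \emph{test vector} is a vector outside its kernel. In the setting of \cite{For} with $\chi$ primitive, the newvector is a test vector \cite{GP}. Write $\kappa^\chi_\cS$ for the class of a test vector. Fornea's conjecture \cite[Conjecture 1.9]{For} is
\begin{equation}\label{eq:conj}
\kappa^\chi_\cS\text{ is Selmer}\quad\Longleftrightarrow\quad\ran(A/E,\chi)\ge r .
\end{equation}

\begin{thmx}\label{thmD}
\begin{enumerate}
\item If $r\le3$, then \eqref{eq:conj} holds.
\item For every $r\ge4$ there is an example, with $\chi=1$ and satisfying all the assumptions of \cite{For}, in which $\kappa^\chi_\cS$ is Selmer and $\ran(A/E)\le3$. Thus \eqref{eq:conj} fails.
\item For any $r$, the class $\kappa^\chi_\cS$ is Selmer if the determinant of localizations
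\[
\textstyle\bigwedge^{r-1}\rH^1_f(L,V)^\chi\longrightarrow\hA_\cS\otimes\overline\Q_p
\]
is not the zero map.
\end{enumerate}
\end{thmx}

The hypothesis of (3) holds whenever the regulator on $\bigwedge^rA(L)^\chi$ defined in \cite[Section 1.2]{For} is non-zero. The examples in (2) exploit the degeneracy of such determinants for base changes, which was pointed out in \cite[Remark 1.1]{FG}. They contradict the implication from left to right in \eqref{eq:conj}. For $r\ge4$ we do not settle the opposite implication, and we do not address the algebraicity conjecture \cite[Conjecture 1.10]{For}.

\subsection{Overview of the proofs}\label{intro:overview}
The modular parametrization gives a class on the Shimura curve of level prime to $\cS$, with coefficients in the dual of a Steinberg representation. We extend it to a larger module, which contains Fornea's logarithmic integrand. Such extensions of the Steinberg representation are due to Breuil \cite{Bre}, and their tensor products are used in \cite{FG}. The related device of lifting measures to primitive vectors appears in \cite{Das} and \cite{BD07}. We ask for equivariance under a compact group only. By an induction on $\cS$, each obstruction then lies in the cohomology of a single curve whose level is too small for $A$. Neither Hida families nor $\cL$-invariants are needed.

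For Theorem \ref{thmC} we project this class to the unramified quotient of $V$ at $\p$. We show that it becomes \'etale locally trivial on the smooth model after a further enlargement of the coefficients. This produces a function on the supersingular points. By uniqueness, that function is the form on the definite quaternion algebra which defines plectic Heegner points.

\section{Preliminaries}

\subsection{Shimura curves and Shimura sets}\label{sec:shimura}
Let $\BB$ be one of the algebras above and $\GG=(\BB^\infty)^\times/(\A^\infty)^\times$. Subscripts and superscripts denote components at and away from a set of places. Levels $K=\prod K_v\subset\GG$ are made neat by shrinking them at an auxiliary prime not above $p$.

If $\BB$ is incoherent, $Y_K$ is the Shimura curve over $F$ and $X_K$ is its compactification. They differ only for modular curves. If $\BB$ is coherent, it comes from a definite algebra with adjoint group $G$, and $Y_K=G(F)\backslash\GG/K$. In both cases $\GG$ acts on the tower on the right, and $Y_U\to Y_K$ is a $K/U$-torsor for $U$ normal in $K$.

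Let $\TT$ be the polynomial $\Z_p$-algebra on the operators $T_\fl$, for $\fl$ outside a finite set containing the bad primes and those above $p$. Let $\fP$ be the kernel of $T_\fl\mapsto a_\fl(A)$. Let $\pi$ be the subspace of $\varinjlim A(Y_K)\otimes\Q$, respectively of $\varinjlim C(Y_K,\Q)$, on which almost all $T_\fl$ act by $a_\fl(A)$. It is a rational model of the Jacquet--Langlands transfer of $\Pi$ \cite[Chapter 3]{YZZ}.

Suppose that $\BB$ is split at $\p\in\Sigma_p^-$, and identify $\GG_\p$ with $\PGL_2(F_\p)$. We say that $K$ is \emph{maximal} at $\p$ if $K_\p=\PGL_2(\OO_\p)$. Let $\St^\infty_\p$ be $C^\infty(\mathbb P^1(F_\p),\Z)/\Z$ twisted by $\varepsilon_\p^{\ord\det}$. It is generated over $\Z[\GG_\p]$ by the characteristic function $s_0$ of the residue disc of $\infty$. For a set $\Sigma$ of such primes, a module with subscript $\Sigma$ is the tensor product of the local modules. We put
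\[
\pi^\Sigma=\Hom_{\GG_\Sigma}(\St^\infty_\Sigma,\pi),
\]
and $\pi(\Sigma)=\pi^\Sigma$ when $\BB=\BB(\Sigma)$.

\subsection{Cohomology with profinite coefficients}
A \emph{coefficient module} is a torsion-free $\Z_p$-module $M$ on which $K$ acts through its $p$-adic components, such that each $M/p^n$ is countable and smooth. Its dual $M^*=\Hom(M,\Z_p)$ is a profinite local system on $Y_K$. The functor $M\mapsto M^*$ is exact and depends only on the $p$-adic completion. Using continuous \'etale cohomology, put
\[
h_K(M)=\begin{cases}\rH^1(Y_K,M^*\otimes V^\circ)&\BB\text{ incoherent},\\ \rH^0(Y_K,M^*)=\Hom_K\big(M,C(G(F)\backslash\GG,\Z_p)\big)&\BB\text{ coherent}.\end{cases}
\]
We use freely that $\rH^1$ commutes with countable inverse limits of profinite coefficients, because the groups $\rH^0$ are compact.

Since $A$ has a multiplicative prime, it has no complex multiplication. So $V$ is absolutely irreducible over $E$ \cite{Ser}, and $A(E^{\mathrm{ab}})[p^\infty]$ is finite. Let $e$ be its order.

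\begin{lemma}\label{lem:h}
\begin{enumerate}
\item The torsion of $h_K(M)$ is killed by $e$.
\item An exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence $0\to h_K(M'')\to h_K(M)\to h_K(M')$. The last map is onto in the coherent case. In the incoherent case its cokernel embeds in $\rH^2(Y_K,M''^*\otimes V^\circ)$.
\item Let $Z$ be a set of primes of $\Sigma_p^-$ at which $K$ is maximal, with $K_Z$ acting trivially on $M$. Put $H=\varinjlim_{U_Z}h_{U_ZK^Z}(M)$. Then
\[
h_K(M\otimes\St^\infty_Z)=\Hom_{K_Z}(\St^\infty_Z,H).
\]
Every $\GG_Z$-equivariant map $\St_Z^\infty\to H_\Q$ comes from a unique element of $h_K(M\otimes\St^\infty_Z)_\Q$.
\item If $K$ is maximal at some prime of $\Sigma_p^-$, then some $t\in\TT\setminus\fP$ kills $h_K(\Z_p)$. In the incoherent case $t$ can be chosen to kill $\rH^i(Y_{K,k},W)$ for all $i\le2$, all fields $k/F$, and all $p$-primary or pro-$p$ Galois modules $W$ over $k$.
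\end{enumerate}
\end{lemma}

\begin{proof}
We treat the incoherent case. The coherent case is simpler, since $h_K(M)$ is then a finite product of copies of $M^*$.

A global section of $\Hom(M,A[p^n])$, evaluated at $m\in M$, is a section of $A[p^n]$ over some $Y_U$. The geometric components of $Y_U$ are defined over $F^{\mathrm{ab}}$, so this section is killed by $e$. This proves (1) and shows that $\rH^0(Y_K,M^*\otimes V^\circ)=0$. Part (2) follows.

The equality in (3) follows from inflation--restriction for the submodules of finite rank of $\St^\infty_Z$, by passing to the limit. Since $\St^\infty_Z$ is cyclic over $\GG_Z$, a multiple of any equivariant map to $H_\Q$ lands in $H/H_{\mathrm{tors}}$. Multiplication by $e$ sends this quotient equivariantly to $H$. Uniqueness follows from (1).

For (4), note that $\pi^K=0$. By strong multiplicity one and the Hasse bound, the eigenvalues of $A$ do not occur in $\rH^*(Y_{K,\overline F},\Q_p)$. So some $t\notin\fP$ kills the finite free module $\rH^*(Y_{K,\overline F},\Z_p)$. By the Hochschild--Serre spectral sequence, a fixed power of $t$ has the required property.
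\end{proof}

\subsection{Extensions of the Steinberg representation}
Let $K_\p=\PGL_2(\OO_\p)$, let $B_\p$ be its upper triangular subgroup, and let $\alpha\colon B_\p\to\OO_\p^\times$ send $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ to $a/d$. Put $\cL_\p=\Hom_{\mathrm{ct}}(\OO_\p^\times,\Z_p)$ and
\[
\cF_\p=\big\{v\in C(K_\p,\Z_p)\ :\ \text{for some }\ell_v\in\cL_\p,\ \ v(gb)=v(g)+\ell_v(\alpha(b))\ \ \forall g\in K_\p,\ b\in B_\p\big\},
\]
with $K_\p$ acting by left translation. The map $v\mapsto\ell_v$ is onto, because $K_\p\to K_\p/B_\p$ has a continuous section. Its kernel is $\cC_\p=C(\mathbb P^1(F_\p),\Z_p)$. Dividing $\cC_\p$ and $\cF_\p$ by the constants gives an exact sequence of coefficient modules
\[
0\longrightarrow\St_\p\longrightarrow\cE_\p\longrightarrow\cL_\p\longrightarrow0 .
\]
Here $\St_\p$ is the $p$-adic completion of $\St_\p^\infty$, and $K_\p$ acts trivially on the finite free module $\cL_\p$.

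Let $\tau$ generate $\OO_{E,\p}$ over $\OO_\p$, and let $\lambda\in\hA^*_\p$. Following \cite[Section 4.1]{For}, define $v_{\tau,\lambda}\in\cF_\p[1/p]$ by
\[
v_{\tau,\lambda}(g)=\tfrac12\,\lambda\Big(\frac{(a-\tau c)^2}{\det g}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
With $t=a/c$ and $k\in K_\p$ we have
\begin{equation}\label{eq:v}
v_{\tau,\lambda}-v_{\tau',\lambda}=\lambda\Big(\frac{t-\tau}{t-\tau'}\Big),\qquad k\,v_{\tau,\lambda}=v_{k\tau,\lambda}\quad\text{in }\cE_\p[1/p].
\end{equation}

\section{Construction}

\subsection{The extended class}
Let $\Sigma\subseteq\Sigma_p^-$ be a set of primes at which $\BB$ is split and $K$ is maximal. Let $f\in\pi^\Sigma$ be fixed by $K^\Sigma$. In the incoherent case we compose $f$ with the Kummer maps $A(Y_U)\to\rH^1(Y_U,V^\circ)$. In both cases Lemma \ref{lem:h}(3) gives a class
\[
c_f^\circ\in h_K(\St_\Sigma)_\Q[\fP].
\]

\begin{lemma}\label{lem:unique}
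Let $M=\bigotimes_{\p\in\Sigma}M_\p$ with $M_\p\in\{\St_\p,\cE_\p\}$. Then $h_K(M)_\Q[\fP]\to h_K(\St_\Sigma)_\Q$ is injective.
\end{lemma}

\begin{proof}
The module $M/\St_\Sigma$ has a finite filtration with graded pieces $N=\cL_Z\otimes\St_{\Sigma\setminus Z}$, where $Z\neq\emptyset$. By left exactness it suffices to show that $h_K(N)_\Q[\fP]=0$. By Lemma \ref{lem:h}(1), a multiple of any element of this space lies in $h_K(N)[\fP]$. By (3) it is then a homomorphism whose values lie in groups $h_U(\Z_p)[\fP]$ with $U$ maximal at $Z$. These groups are torsion by (4), hence are killed by $e$.
\end{proof}

\begin{theorem}\label{thm:lift}
There is a unique $c_f\in h_K(\cE_\Sigma)_\Q[\fP]$ restricting to $c_f^\circ$. The map $f\mapsto c_f$ is linear, compatible with change of level, and $\GG^\Sigma$-equivariant.
\end{theorem}

\begin{proof}
Everything except existence follows from Lemma \ref{lem:unique}. We prove existence by induction on $|\Sigma|$, for all $f$ and $K$ at once. The empty set is trivial.

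Let $\p\in\Sigma$, and regard $f$ as a $\GG_\p$-equivariant map $\St_\p^\infty\to\pi^{\Sigma\setminus\p}$. By induction, $s\mapsto c_{f(s)}$ is a $\GG_\p$-equivariant map
\[
\St_\p^\infty\longrightarrow\varinjlim_{U_\p}h_{U_\p K^\p}(\cE_{\Sigma\setminus\p})_\Q .
\]
By Lemma \ref{lem:h}(3) it defines a class $c_\p\in h_K(N_\p)_\Q[\fP]$ extending $c_f^\circ$, where $N_\p=\St_\p\otimes\cE_{\Sigma\setminus\p}$. The classes $c_\p$ and $c_\q$ agree on $N_\p\cap N_\q$ by Lemma \ref{lem:unique}.

Put $N=\sum_\p N_\p\subset\cE_\Sigma$. Splitting each $\cE_\p$ as a $\Z_p$-module shows that
\[
\bigoplus_{\p\neq\q}N_\p\cap N_\q\longrightarrow\bigoplus_\p N_\p\longrightarrow N\longrightarrow0
\]
is exact. By left exactness the $c_\p$ glue to a class $c_N\in h_K(N)_\Q[\fP]$.

Finally, $\cE_\Sigma/N=\cL_\Sigma$ is finite free with trivial action. By Lemma \ref{lem:h}(2) and (4), some $t\notin\fP$ kills the kernel and the cokernel of $h_K(\cE_\Sigma)\to h_K(N)$. Let $a\neq0$ be the image of $t$ in $\TT/\fP=\Z_p$, and lift $tc_N$ to $c\in h_K(\cE_\Sigma)_\Q$. Then $\fP c$ lies in the kernel, so $\fP tc=0$. The class $c_f=a^{-2}tc$ is the required extension.
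\end{proof}

\subsection{Plectic Abel--Jacobi map}
Now let $\BB=\BB(\Sigma)$. Fix an embedding $\psi\colon\A_E\to\BB$, which we take to be rational in the coherent case. For $\p\in\Sigma$ choose $\BB_\p\cong\mathrm M_2(F_\p)$ so that $\psi(\OO_{E,\p})\subset\mathrm M_2(\OO_\p)$. Let $\tau_\p$ be the fixed point of $\psi(E_\p^\times)$ with $(1,-\tau_\p)\psi(z)=z\,(1,-\tau_\p)$. In $\cF_\p[1/p]$ we have
\begin{equation}\label{eq:torus}
\psi(z)\,v_{\tau_\p,\lambda_\p}=v_{\tau_\p,\lambda_\p}-\tfrac12\lambda_\p(z/\bar z)\qquad(z\in\OO_{E,\p}^\times).
\end{equation}
Hence $v_\lambda=\bigotimes_\p v_{\tau_\p,\lambda_\p}\in\cE_\Sigma[1/p]$ is fixed by $\psi(T_\Sigma)\subset K_\Sigma$.

If $\Sigma$ is coherent, put $\varphi_f(g)(\lambda)=c_f(v_\lambda)(g)$ for $g\in\GG^\Sigma$.

If $\Sigma$ is incoherent, let $x_0\in\varprojlim Y_K(E^{\mathrm{ab}})$ be a CM point satisfying Shimura's reciprocity law $\rec(u)x_0=x_0\psi(u)$. For $g\in\GG^\Sigma$, the image of $x_0g$ in $Y_K$ is defined over a ring class field $L'$. The Galois group of $L'$ acts on the fibre of $\cE_\Sigma$ at this point through $\psi(T_\Sigma)$. So we may pull back $c_f$ and evaluate at $v_\lambda$:
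\[
\varphi_f(g)(\lambda)=\big((x_0g)^*c_f\big)(v_\lambda)\ \in\ \rH^1(L',V).
\]
In $\varinjlim_{L'}\rH^1(L',V)$, Theorem \ref{thm:lift} and Shimura's law give
\begin{equation}\label{eq:shimura}
\varphi_{hf}(g)=\varphi_f(gh),\qquad\rec(u)\,\varphi_f(g)=\varphi_f(\psi(u)^\Sigma g)
\end{equation}
for $h\in\GG^\Sigma$ and $u\in T(\A^\infty)$. Thus, if $K^\Sigma$ is any level fixing $f$, neat or not, $\varphi_f$ is a function on the set of CM points $T(F)\backslash\GG^\Sigma/K^\Sigma$. Its value at a point descends to the field of definition of that point. This is the plectic Abel--Jacobi map.

\begin{definition}
Fix a Haar measure of rational volume on $[T]$. The finite sum
\[
\int_{[T]}\chi(u)^{-1}\varphi_f(\psi(u)^\Sigma)\,du
\]
is denoted $\kappa^\chi_\Sigma(f)$ if $\Sigma$ is incoherent, and $\rP^\chi_\Sigma(f)$ if $\Sigma$ is coherent.
\end{definition}

By \eqref{eq:shimura}, $\kappa^\chi_\cS(f)$ lies in $\hA_\cS\otimes\rH^1(L,V)^\chi$. This proves the first assertion of Theorem \ref{thmA}.

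\begin{remark}\label{rem:choices}
Both invariants are $\chi$-equivariant in $f$. So they vanish for one test vector if and only if they vanish for all $f$. For $\rP^\chi_\Sigma$ this condition is independent of all choices. Indeed, the rational embeddings $\psi$ are conjugate, and $\psi(T_\p)$ fixes a unique vertex of the tree. Replacing $\tau_\p$ by $\bar\tau_\p$ only replaces $\lambda_\p$ by $\bar\lambda_\p$.
\end{remark}

\section{Comparison with previous constructions}

Where the cited papers sum over a ring class group, we give $[T]$ the order of that group as its volume. The paper \cite{For} extends scalars by $\otimes_\Z\overline\Q$. This amounts to considering all embeddings $\overline\Q\to\overline\Q_p$ at once, and our results hold for each of them.

\subsection{Fornea's classes}
In this subsection only, we make the assumptions of \cite{For} and use its notation, with an Archimedean auxiliary place. Thus $J_m$ and $J_m^\circ$ are the Jacobians of unipotent and triangular level $m$ at $\cS$, and $\pr\colon J_1^\circ\to A$ is the parametrization. It corresponds to a newvector $f\in\pi(\cS)$. We use three facts from \cite[Sections 2.3--2.4]{For}.
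\begin{itemize}
\item The module $J_m[p^n]_{\bar\varrho}$ has no invariants over abelian extensions of $F$ or $E$.
\item The Hecke algebra $\TT_{\bar\varrho}$ is finite over the Iwasawa algebra of diamond operators.
\item Pullback $J_1^\circ[p^n]_{\bar\varrho}\to J_m^\circ[p^n]_{\bar\varrho}$ is bijective, with inverse $U_\cS^{1-m}(\pi_2)_*^{m-1}$.
\end{itemize}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
Let $Y_\infty=\varprojlim_{U_\cS}Y_{U_\cS K^\cS}$ and
\[
\mathbf H=\varprojlim_n\varinjlim_m\rH^1(Y_\infty,J_m[p^n]_{\bar\varrho}).
\]
By the first fact, $\mathbf H$ is a Tate module, hence torsion-free and separated, and $\mathbf H^U$ is the analogous group for $Y_U$.

Fornea's measure assigns to $\xi K_m$ the point $\varphi_m(x\xi)$ of $J_m\otimes\Z_p$. This is a morphism in the variable $x\in Y_\infty$. Taking Kummer classes and integrating gives a $K_\cS$-equivariant map $\Psi\colon\cF_\cS\to\mathbf H$. His Abel--Jacobi map is obtained by pulling back $\Psi(v_\lambda)$ to a CM point, localizing at the prime $\mathcal P\subset\TT_{\bar\varrho}$ of $A$, descending to $J_1^\circ$, and applying $\pr$ \cite[Section 4.2]{For}.

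On $\Psi$, the actions of $T_\fl$ through $Y_\infty$ and through the coefficients agree, and diamond operators act by right translation on $\cF_\cS$. So $\Psi$ is killed by $\mathcal I^r$, where $\mathcal I$ is the augmentation ideal. As $\TT_{\bar\varrho}/\mathcal I^r$ is finite over $\Z_p$, there are $t\in\TT_{\bar\varrho}\setminus\mathcal P$ and $N\ge1$ with $\fP^Nt\Psi=0$. By multiplicity one for the newform, after replacing $t$ by a multiple we have $t=\iota\circ\pr$ on $T_p(J_1^\circ)_{\bar\varrho}$, for a Galois equivariant map $\iota\colon V^\circ\to T_p(J_1^\circ)_{\bar\varrho}$.

We claim that $\Delta=t\Psi-\iota_*c_f$ is zero. The map $\pi_2$ is translation by $\eta=\prod_\p\mathrm{diag}(1,\varpi_\p)$, and $\eta^{m-1}$ carries the subset $K_1^\circ/B_\cS$ of $\mathbb P^1(F_\cS)$ to $K_m^\circ/B_\cS$. Also $U_\p$ acts on $A$ by $\varepsilon_\p$, which matches the twist in $\St_\p^\infty$. So the third fact shows that $\Delta$ vanishes on the characteristic function of each $\xi K_m^\circ$, hence on $\cC_\cS$.

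Now filter $\cF_\cS/\cC_\cS$ with graded pieces $\cL_Z\otimes\cC_{\cS\setminus Z}$, where $Z\neq\emptyset$. In each piece, the vectors fixed by some level $U$ maximal at $Z$ are dense. For such $U$ we have $\mathbf H^U[\fP^N]=0$ by Lemma \ref{lem:h}(4). Hence $\Delta=0$ by induction along the filtration.

Evaluate at $v_\lambda$, pull back to a CM point, and apply $\pr$. Since $\pr\circ\,\iota$ is the non-zero scalar $t\bmod\mathcal P$, the two Abel--Jacobi maps agree. So do the two classes.
\end{proof}

\subsection{Mock plectic invariants}\label{sec:mock}
For $g\in\GG^\cS$, a multiple of $s\mapsto f(s)(x_0g)$ is a measure on $\mathbb P^1(F_\cS)$ with values in $A(E^{\mathrm{ab}})$. Integrate $\bigotimes_\p\frac{t_\p-\tau_\p}{t_\p-\bar\tau_\p}$ against it, apply the Kummer map, divide by the multiple, and take the $\chi$-weighted sum. The result lies in $\hA_\cS\otimes\rH^1(E^{\mathrm{ab}},V)\otimes\overline\Q_p$, and we call it the mock plectic invariant. For $F=\Q$ this is the definition of \cite{DF} and \cite{FGIw}. Note that $\rH^1(L,V)$ injects into $\rH^1(E^{\mathrm{ab}},V)$, since $V$ has no invariants over $E^{\mathrm{ab}}$.

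\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Under Tate's uniformization, $\varepsilon_\p\sigma_\p$ is conjugation on $\OO_{E,\p}^\times$. So $1-\varepsilon_\p\sigma_\p$ replaces $v_{\tau_\p,\lambda_\p}$ by $v_{\tau_\p,\lambda_\p}-v_{\bar\tau_\p,\lambda_\p}$. By \eqref{eq:v} the resulting vector is $\lambda$ applied to the integrand above. It lies in $\St_\cS[1/p]$, where $c_f$ is the Kummer class $c_f^\circ$.
\end{proof}

\subsection{Plectic Heegner points}
Let $S$ be coherent. In \cite[Section 4]{FG} the Steinberg form is extended to a module $\bigotimes_{\p\in S}\mathfrak E_\p$ and evaluated at $\bigotimes_\p(x-\tau_\p y)$. Here $\mathfrak E_\p$ consists of the continuous functions $\Phi\colon F_\p^2\setminus0\to\widehat E_\p^\times$ that are homogeneous of some degree $n$, modulo constants. View $\lambda_\p$ as a homomorphism on $E_\p^\times$ killing the Tate period. Then
\[
\Phi\longmapsto\big(g\mapsto\lambda_\p(\Phi(a,c))-\tfrac n2\lambda_\p(\det g)\big)
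\]
is a $K_\p$-equivariant map $\mathfrak E_\p\to\cE_\p[1/p]$ sending $x-\tau_\p y$ to $v_{\tau_\p,\lambda_\p}$. The pullback of $c_f$ and the $\lambda$-component of their extension are both killed by $\fP$, and they agree on the Steinberg submodule. The proof of Lemma \ref{lem:unique} shows that they are equal. So $\rP^\chi_S(f)$ is their plectic Heegner point.

We need one standard fact about a proper curve $X$ over a field $k$. A class $\gamma\in\rH^1(X,A[p^n])$ determines a Galois equivariant map $\beta_\gamma\colon\mathrm{Jac}(X)[p^n]\to A[p^n]$. If a divisor $D$ is supported on $k$-points and has degree zero on each component, then
\begin{equation}\label{eq:beta}
D^*\gamma=(\beta_\gamma)_*\,\mathrm{Kum}(D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Primes mark objects attached to the definite algebra $\BB(S)$. Let $\Omega$ be Drinfeld's upper half plane over $E_w$, and let $G'(F)_0$ be the subgroup of elements whose norm has even valuation at $w$. Take $K_w$ to be the group of units of the maximal order. The \v Cerednik--Drinfeld theorem gives $\GG^w$-equivariant isomorphisms
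\[
Y_{K,E_w}^{\mathrm{an}}\cong G'(F)_0\backslash(\Omega\times\GG^w/K^w),
\]
which can be normalized so that $x_0=[\tau_w,1]$ (\cite{BD98}, \cite[Section 1]{Nek}).

Let $\Gamma_K$ be the group of $G'(F)_0$-equivariant maps $\mu\colon\GG^w/K^w\to\Hom(\St_w^\infty,\Z)$. By Manin--Drinfeld (\cite{MD}, \cite[Section 2]{Das}), the Jacobian is uniformized by the split torus with character group $\Gamma_K$, compatibly with change of level. The divisor $[\tau,g]-[\tau',g]$ lifts to the point of this torus whose value at $\mu$ is the multiplicative integral of $(t-\tau)/(t-\tau')$ against $\mu(g)$.

A non-zero element of $\pi$ induces a non-zero element of $\Gamma_K\otimes\Q$, by pulling back the identity character of the torus uniformizing $A$. This defines a non-zero equivariant map $\theta^w\colon\pi\to\pi'^{\{w\}}$. It is an isomorphism by irreducibility, and it induces $\theta^w\colon\pi(\cS)\to\pi(S)$.

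Let $e'$ be the number of roots of unity in $E_w$, and let $\gamma\in\rH^1(Y_{U,E_w},A[p^n])$. Every Galois equivariant map $\mu_{p^n}\to\Z/p^n$ is killed by $e'$. So $e'\beta_\gamma$ sends $\Hom(\Gamma_U,\mu_{p^n})$ to $\mu_{p^n}$, and is given there by an element $\mu_\gamma\in\Gamma_U/p^n$. The map $\gamma\mapsto\mu_\gamma$ is additive, and compatible with $n$, with $U$ and with the action of $\GG^w$.

Scale $f$ so that $c_f$ is integral, and apply this map to the classes $c_f(m)\bmod p^n$ for $m\in\cE_\cS$. Weak approximation gives $\GG'=G'(F)K'_w\GG^w$ with $K_w'=\PGL_2(\OO_w)$. So, after dividing by $e'$, we obtain an element of $h_{K'}(\cE_\cS\otimes\St_w)_\Q[\fP]$. It extends $c^\circ_{\theta^wf}$. By Lemma \ref{lem:unique} it is the restriction of $c_{\theta^wf}$.

Let $\nu$ be any linear form on $\rH^1(E_w,V)$ and $\lambda_w$ its restriction to $\hA_w$. For $m\in\cE_\cS$, $k\in K_w'$ and $g\in\GG^w$ put
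\[
\Delta(m)(kg)=\nu\big([k\tau_w,g]^*c_f(m)\big)-c_{\theta^wf}(m\otimes v_{\tau_w,\lambda_w})(kg).
\]
This function is left invariant under $G'(F)\cap K'_w$. By \eqref{eq:v}, \eqref{eq:beta} and the previous paragraph, it is independent of $k$. So $\Delta\in h_{K'}(\cE_\cS)_\Q[\fP]$. This space is zero by Lemma \ref{lem:unique}, because $\cE_\cS\otimes\cL_w$ is a quotient of $\cE_S/\St_S$.

Take $m=v_\lambda$ and $k=1$. As $\nu$ is arbitrary, we get $\loc_w\varphi_f(g)=\varphi_{\theta^wf}(g)$ for $g\in\GG^S$. Summing against $\chi^{-1}$ finishes the proof.
\end{proof}

\section{Local properties}

In this section $\BB=\BB(\cS)$. We scale $f$ so that $c_f\in h_K(\cE_\cS)[\fP]$.

\subsection{Places outside $\cS$}

\begin{proposition}\label{prop:outside}
Each class $\varphi_f(g)(\lambda)$ satisfies the Bloch--Kato condition at the places not above $\cS$.
\end{proposition}

\begin{proof}
The local $\rH^1$ of $V$ vanishes away from $p$, and for $\cS=\emptyset$ the class is a Kummer class. So let $\q\mid p$ lie outside $\cS\neq\emptyset$. Then $F\neq\Q$ and the curves are proper. Scale $\lambda$ so that $v_\lambda\in\cE_\cS$. Let $U_n\subset K$ be a level which fixes $v_\lambda\bmod p^n$ and equals $K$ away from $\cS$. Put $\gamma_n=c_f(v_\lambda)\bmod p^n\in\rH^1(Y_{U_n},A[p^n])$.

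The groups of geometric components of the $Y_{U_n}$ are quotients of a single finite idele class group, because $F_\p^\times/F_\p^{\times2}$ is finite. Choose a good prime $\fl$ that is trivial in this group. Put $a=a_\fl(A)-\mathrm N\fl-1\neq0$ and $D=(T_\fl-\mathrm N\fl-1)[x_0g]$.

Choose a finite extension $k/F_\q$ over which the points of $D$ in $Y_K$ are rational, and over which $A$ and all the Jacobians $\mathrm{Jac}(Y_{U_n})$ are semistable. This is possible by local-global compatibility \cite{Car2} and Grothendieck's criterion, since representations with $K_\q$-fixed vectors have only finitely many inertial types. By Shimura's law, the points of $D$ in $Y_{U_n}$ are rational over an unramified extension $k_n/k$.

Let $W$ be the extension of $\Z_p$ by $V^\circ$ over $k$ with class $a\varphi_f(g)(\lambda)$. Let $W_n$ be the extension of $\Z_p$ by $T_p\mathrm{Jac}(Y_{U_n})$ over $k_n$ with class $\mathrm{Kum}(D)$. It is semistable with Hodge--Tate weights in $\{0,1\}$. We have $a(x_0g)^*\gamma_n=D^*\gamma_n$, so \eqref{eq:beta} shows that $W/p^n$ is a quotient of $V^\circ\oplus W_n$ over $k_n$. Over $k$ it is therefore a quotient of the induced lattice. That lattice is semistable with the same weights, as $k_n/k$ is unramified.

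By Liu's theorem \cite{Liu}, a lattice is semistable if all its reductions are quotients of semistable lattices with weights in a fixed range. So $W$ is semistable. Its class lies in $\rH^1_g(k,V)$, which equals $\rH^1_f(k,V)$ by \cite[Example 3.11]{BK}. This condition descends from $k$ to its subfields.
\end{proof}

\subsection{Integral models}
Fix $\p\in\cS$ and put $S=\cS\setminus\p$. Primes mark objects attached to $\BB(S)$. Let $\breve F$ be the maximal unramified extension of $F_\p$, with integers $\breve\OO$ and absolute Galois group $I$. Let $\LT\colon I\to\OO_\p^\times$ be the Lubin--Tate character, so that $\LT(\rec z)=z\bar z$ for $z\in\OO_{E,\p}^\times$. Write $Y=Y_{K,\breve F}$, and let $\rho$ be the monodromy of the $K_\p$-torsor over $Y$.

We use the following facts from \cite{Car1}; see \cite{KM} and \cite{Buz} for $F=\Q$, and \cite{CV} for the reduction of CM points.

\begin{enumerate}
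\item[(G1)] The curve $X_K$ has a smooth proper model $\cX$ over $\breve\OO$. Changes of level and Hecke correspondences away from $\p$ extend to finite maps, \'etale away from the cusps. Each $X_U$ with $U\subset K$ is dominated by a curve with a regular model finite over $\cX$. At Iwahori level at $\p$ there is a semistable model, whose special fibre consists of two copies of that of $\cX$ crossing at the supersingular points.
\item[(G2)] For a geometric point $x$ of the special fibre, let $\Pi_x$ be the fundamental group of $Y\times_\cX\operatorname{Spec}\OO^{\mathrm{sh}}_{\cX,x}$. If $x$ is supersingular, then $\rho(\Pi_x)=K_\p$. Otherwise, after conjugation, $\rho(\Pi_x)=B_\p$ and $\alpha\circ\rho=\LT$ on $\Pi_x$.
\item[(G3)] The supersingular locus is $\GG^\p$-equivariantly identified with $Y_{K'}$, where $K'^\p=K^\p$ and $K'_\p$ is the group of units of the maximal order. The identification can be chosen so that $\psi^\p$ comes from a rational embedding and $x_0g$ reduces to $[g]$ for $g\in\GG^\p$.
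\end{enumerate}

For (G2), recall that the torsor consists of the projective frames of the Tate module of a divisible $\OO_\p$-module of height two. At an ordinary point this module is an extension of $F_\p/\OO_\p$ by the Lubin--Tate module. The image of $\Pi_x$ is the stabilizer of a point above $x$ in the tower of Drinfeld level structures. At a cusp one uses the Tate curve.

The references treat $\BB^\times$ rather than $\GG$. In the proper case the centre acts on their curves through a finite group, freely on the generic fibre. It also acts freely on the smooth model, since the fixed locus of a non-trivial automorphism of a relative curve of genus at least two is flat over the base. So the statements pass to the quotient.

Cusps occur only when $S=\emptyset$. Hence, by (G1), $\Pi_x$ acts trivially on coefficient modules for $K_S$.

\subsection{Unramified classes}
Let $\cF_\p^\sharp$ be the local system on $Y$ given by $\cF_\p$ with the twisted action
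\[
\sigma*v=\rho(\sigma)v+\ell_v(\LT(\sigma)).
\]
The twist adds only constants. So $\cC_\p$ is still a submodule of $\cF^\sharp_\p$, and $\cE_\p$ and $\cL_\p$ are still quotients.

\begin{lemma}\label{lem:inv}
Let $N$ be a coefficient module for $K_S$. The $\Pi_x$-invariants of $(\cC_\p\otimes N)^*$ are zero if $x$ is supersingular. Otherwise they are $\delta_\infty\otimes N^*$, where $\delta_\infty$ is the Dirac measure at the fixed point of $B_\p$. In both cases they lift to invariants of $(\cF_\p^\sharp\otimes N)^*$.
\end{lemma}

\begin{proof}
The group $K_\p$ is transitive on $\mathbb P^1(F_\p)$, and the orbits of $B_\p$ other than $\{\infty\}$ are compact open. An open orbit is partitioned into small balls which are permuted transitively, and whose number is divisible by arbitrarily large powers of $p$. An invariant $N^*$-valued measure therefore gives the orbit, and then each ball, measure zero. This proves the first two assertions. At a non-supersingular point, (G2) gives
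\[
(\sigma*v)(1)=v(1)-\ell_v(\alpha(\rho(\sigma)))+\ell_v(\LT(\sigma))=v(1).
\]
So evaluation at $1$ is an invariant extension of $\delta_\infty$.
\end{proof}

For a coefficient module $M$, possibly with a commuting action of $I$, consider the restriction map
\[
\rH^1(Y,M^*)\longrightarrow\prod_x\rH^1(\Pi_x,M^*).
\]
Denote its kernel by $\rH^1_{\mathrm{ur}}(M)$ and its image by $R(M)$. By (G1) the Hecke operators preserve the kernel, so they act on $R(M)$.

\begin{lemma}\label{lem:R}
Let $0\to M'\to M\to M''\to0$ be exact, and suppose that $M^*\to M'^*$ is onto on $\Pi_x$-invariants for every $x$. Then $0\to R(M'')\to R(M)\to R(M')$ is exact.
\end{lemma}

\begin{proof}
The hypothesis makes each map $\rH^1(\Pi_x,M''^*)\to\rH^1(\Pi_x,M^*)$ injective. This gives exactness on the left. For exactness in the middle it suffices to show that $\rH^1_{\mathrm{ur}}(M)\to\rH^1_{\mathrm{ur}}(M')$ is onto.

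Write $M^*\to M'^*$ as an inverse limit of maps $D_n\to D_n'$ of finite local systems. Let $j\colon Y\to\cX$ be the inclusion, and $i\colon\cX_s\to\cX$ the special fibre. A section of $R^1j_*D_n$ vanishing at all closed points is zero. So the Leray sequence and proper base change give
\[
\rH^1_{\mathrm{ur}}(M)=\varprojlim_n\rH^1(\cX_s,i^*j_*D_n),
\]
and similarly for $M'$. On a proper curve over $\overline{\mathbb F}_p$, a constructible $p$-primary sheaf has finite $\rH^1$ and vanishing $\rH^2$ \cite[Tag 03SB]{Stacks}. So $\rH^1$ is right exact on such sheaves. As all the groups are finite, our cokernel is $\varprojlim\rH^1(\cX_s,Q_n)$, where $Q_n$ is the cokernel of $i^*j_*D_n\to i^*j_*D_n'$.

By hypothesis, the stalks of the $Q_n$ at each generic point form a system of finite groups with limit zero. So for $n'\gg n$ the image of $Q_{n'}\to Q_n$ has finite support, and the induced map on $\rH^1$ is zero. The limit therefore vanishes.
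\end{proof}

Let $c^-\in\rH^1(Y,\cE_\cS^*)[\fP]$ be the image of $c_f$ under $V^\circ\to\Z_p$.

\begin{proposition}\label{prop:ur}
The image of $c^-$ in $R(\cF_\p^\sharp\otimes\cE_S)$ is zero.
\end{proposition}

\begin{proof}
First consider $M=W\otimes\cL_Z\otimes\St_{S\setminus Z}$, with $W\in\{\cC_\p,\cL_\p\}$ and $Z\subseteq S$. It contains a dense increasing union of submodules $M_m$ of finite rank, given by functions of level $m$. Each $M_m$ is a permutation module for $\Pi_x$. By Shapiro's lemma $\rH^1(\Pi_x,M_m^*)$ is torsion-free, and hence so is $R(M_m)$. Moreover $R(M)$ embeds in $\prod_mR(M_m)$.

Suppose that $W=\cL_\p$ or $Z\neq\emptyset$. Then $M_m$ becomes trivial at a level $U$ that is maximal at some prime of $\cS$. By Lemma \ref{lem:h}(4) and corestriction, an element of $\TT\setminus\fP$ kills $\rH^1(Y,M_m^*)$. So $R(M_m)[\fP]=0$, and $R(M)[\fP]=0$.

In the remaining case, $M=\cC_\p\otimes\St_S$, we claim that $c^-$ has zero image in $R(M)$. By torsion-freeness, this can be checked for $M_m$ on an open subgroup of each $\Pi_x$. So we may pass to a regular model as in (G1) over which $M_m$ is trivial. There the class consists of the images in $\rH^1(-,\Z/p^n)$ of the Kummer classes of morphisms to $A$. These torsors extend over the cusps. They split over the completion at each generic point of the special fibre, because Tate's uniformization is surjective on points over a complete field. By purity they are \'etale on the regular model, hence trivial over its strict henselizations. This proves the claim.

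Lemma \ref{lem:R} applies to the filtration of $W\otimes\cE_S$ with these graded pieces, since that filtration splits over each $\Pi_x$. It follows that $c^-$ has zero image in $R(\cC_\p\otimes\cE_S)$, and that $R(\cL_\p\otimes\cE_S)[\fP]=0$. By Lemma \ref{lem:inv}, Lemma \ref{lem:R} also applies to
\[
0\to\cC_\p\otimes\cE_S\to\cF^\sharp_\p\otimes\cE_S\to\cL_\p\otimes\cE_S\to0 .
\]
The proposition follows.
\end{proof}

\subsection{Supersingular points}
Consider the exact sequence
\[
0\longrightarrow\cE_\cS^*\longrightarrow(\cF_\p^\sharp\otimes\cE_S)^*\longrightarrow\cE_S^*\longrightarrow0,
\]
whose last map is restriction to the constants in $\cF_\p^\sharp$. That map factors through $(\cC_\p\otimes\cE_S)^*$. So at a supersingular point $b$ the boundary map $\delta\colon\cE_S^*\to\rH^1(\Pi_b,\cE_\cS^*)$ is injective, by Lemma \ref{lem:inv}. By Proposition \ref{prop:ur} there is a unique $\phi_f(b)$ in the fibre of $\cE_S^*$ at $b$ with
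\begin{equation}\label{eq:phi}
c^-|_{\Pi_b}=-\delta(\phi_f(b)).
\end{equation}
By uniqueness and (G1), this construction is compatible with changes of level and Hecke correspondences away from $\p$. By (G3) it defines an element $\phi_f\in h_{K'}(\cE_S)[\fP]$.

The same construction applies with $\cE_S$ replaced by $\Z_p$ and with arbitrary level at $S$. It gives a $\GG^\p$-equivariant map $\theta_\p\colon\pi^{\{\p\}}\to\pi'\otimes\Q_p$.

\begin{lemma}\label{lem:theta}
The map $\theta_\p$ is an isomorphism onto $\pi'$. For $f\in\pi(\cS)$ we have $\phi_f=c_{\theta_\p f}$.
\end{lemma}

\begin{proof}
Take a non-zero $f_0\in\pi^{\{\p\}}$, scaled to be integral, and put $\phi=\theta_\p f_0$. Its class in $\rH^1(Y,\St_\p^*)$ defines a torsor $\mathcal T$ under $\cC_\p^*$, together with a map $\deg\colon\mathcal T\to\Z_p$ compatible with total mass. This torsor is trivial over every $\Pi_x$.

By Lemma \ref{lem:inv}, $\mathcal T$ has a unique invariant section $z_b$ at each supersingular point $b$, and \eqref{eq:phi} says that $\deg z_b=\phi(b)$. At a generic point $\eta$ it has a unique invariant section $z_\eta$ of degree zero. By uniqueness, $z_\eta$ is fixed by the whole decomposition group. If $\eta$ specializes to $b$, then
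\[
z_b-z_\eta=\phi(b)\,\delta_\infty .
\]

Evaluation at $s_0$ turns $\mathcal T$ into a $\Z_p$-torsor on the curve of Iwahori level. It is the pullback of the Tate covering of $A$ along $f_0(s_0)$, and it extends to the semistable model. The sections $z_\eta$ trivialize it on each component of the special fibre. The two components through a node correspond to the two orbits of $B_\p$ on $\mathbb P^1(\OO_\p/\p)$, and $\delta_\infty$ contributes $1$ on one of them and $0$ on the other. Hence the torsor is the class of the $1$-cochain $\phi$ on the dual graph, for a suitable orientation.

This class is non-zero, because a non-constant morphism to $A$ is injective on geometric $\rH^1(-,\Z_p)$. So $\phi\neq0$. The class also lies in the cohomology of the graph with $\Z$-coefficients. Indeed, the Tate covering is a topological $\Z$-covering of Berkovich spaces, and the analytic curve retracts onto its dual graph \cite[Chapter 4]{Ber}. Thus $\phi$ is $\Z$-valued modulo functions that are constant on each connected component of $\cX_s$. For suitable $\fl$, the operator $T_\fl-\mathrm N\fl-1$ kills those functions and multiplies $\phi$ by a non-zero integer. So $\phi\in\pi'$. The first assertion follows, since both representations of $\GG^\p$ are irreducible.

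For $f\in\pi(\cS)$, the restriction of $\phi_f$ to $\St_S$ is $c^\circ_{\theta_\p f}$ by construction. Lemma \ref{lem:unique} gives $\phi_f=c_{\theta_\p f}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
The first assertion is Proposition \ref{prop:outside}. Let $g\in\GG^\cS$. The point $x_0g\in Y(\breve F)$ reduces to the supersingular point $b=[g]$, and so gives a homomorphism $I\to\Pi_b$.

Let $\sigma\in I$ act on $E_\p^{\mathrm{ab}}$ as $\rec(z)$, with $z\in\OO_{E,\p}^\times$. Then $\rho(\sigma)=\psi(z)$ by Shimura's law, and $\LT(\sigma)=z\bar z$. For $v=v_{\tau_\p,\lambda_\p}$ we have $\ell_v=\frac12\lambda_\p|_{\OO_\p^\times}$. So \eqref{eq:torus} gives
\[
\sigma*v=v-\tfrac12\lambda_\p(z/\bar z)+\tfrac12\lambda_\p(z\bar z)=v+\lambda_\p(\bar z).
\]

Lift $\phi_f(b)$ to $\tilde\phi\in(\cF_\p^\sharp\otimes\cE_S)^*$. By \eqref{eq:phi}, the pullback of $c^-$ to $I$ is the class of the cocycle $\sigma\mapsto\tilde\phi-\sigma\tilde\phi$. Its value at $v_\lambda=v\otimes v_{\lambda^\p}$ is
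\[
\tilde\phi\big((v-\sigma^{-1}*v)\otimes v_{\lambda^\p}\big)=\lambda_\p(\bar z)\cdot\phi_f(b)(v_{\lambda^\p}).
\]
By Lemma \ref{lem:theta}, this says that
\[
\partial_\p\big(\varphi_f(g)(\lambda)\big)=\varphi_{\theta_\p f}(g)(\lambda^\p)\cdot\bar\lambda_\p .
\]
Summing against $\chi^{-1}$ gives the formula of the theorem. The last assertion follows, since a $\chi$-eigenclass satisfies the local condition at one place above $\p$ if and only if it does at all of them. \qed

\section{The Selmer conjecture}

Let $f$ be a test vector. The isomorphisms $\theta_\p$ and $\theta^w$ preserve test vectors. In view of Remark \ref{rem:choices}, we omit the vectors from the notation.

\subsection{Rank at most three}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
The sign of $L(A/E,\chi,s)$ is $(-1)^r$. If $r=1$, both sides of \eqref{eq:conj} are true.

If $r=2$, then by Theorem \ref{thmC} the class is Selmer if and only if the toric period $\rP^\chi_\emptyset$ vanishes. By Waldspurger's formula \cite[Theorem 1.4]{YZZ} this means $L(A/E,\chi,1)=0$, which by parity means $\ran\ge2$.

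If $r=3$, the class is Selmer if and only if $\rP^\chi_{\{w\}}=0$ for both $w\in\cS$. The empty set is incoherent, and $\kappa^\chi_\emptyset$ is the Kummer class of a Heegner point $P_\chi\in A(L)\otimes\overline\Q$. By Theorem \ref{thmB}(2), $\rP^\chi_{\{w\}}$ vanishes if and only if $\loc_wP_\chi$ does; compare \cite[Section 3.2]{FGpoly}. By the Gross--Zagier formula \cite[Theorem 1.2]{YZZ}, $P_\chi=0$ if and only if $L'(A/E,\chi,1)=0$, which by parity means $\ran\ge3$.

It remains to show that $P_\chi\neq0$ implies $\loc_wP_\chi\neq0$ in $\hA_w\otimes_{\Q_p}\overline\Q_p$. We use transcendence, as in \cite{BSW}. Write $P_\chi=\sum_{i=1}^nP_i\otimes\beta_i$, with independent points $P_i\in A(L)$ and $\beta_i\in\overline\Q^\times$. Suppose $\loc_wP_\chi=0$. Then $\sum\beta_i\log_A(P_i)=0$ under an embedding $E_w\to\overline\Q_p$. So $n\ge2$, and the logarithm of $(P_i)\in A^n$ is a non-zero vector in a hyperplane defined over $\overline\Q$.

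By the $p$-adic analytic subgroup theorem \cite[Theorem 2.2]{FP}, $(P_i)$ lies in an algebraic subgroup whose Lie algebra is contained in that hyperplane. This subgroup is proper and $\operatorname{End}(A_{\overline\Q})=\Z$, so the $P_i$ are dependent. This is a contradiction.
\end{proof}

\subsection{Global duality}
Let $y\in\rH^1_f(L,V)^{\chi^{-1}}$. The local Tate pairings of $y$ with $\kappa_\cS^\chi(\lambda)$ sum to zero. By Theorem \ref{thmC} only places above $\cS$ contribute, and all places above a given prime contribute equally. Hence, for every incoherent set $\cS$,
\begin{equation}\label{eq:duality}
\sum_{\p\in\cS}\rP^\chi_{\cS\setminus\p}(\lambda^\p)\cdot\bar\lambda_\p(\loc_\p y)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmD}(3)]
Complex conjugation exchanges the Selmer groups for $\chi$ and $\chi^{-1}$. It changes $\loc_\p$ by $\sigma_\p$ and a root of unity. So there are $y_1,\dots,y_{r-1}\in\rH^1_f(L,V)^{\chi^{-1}}$ for which $\det\big(\bar\lambda_\p(\loc_\p y_i)\big)$ is a non-zero polynomial in $\lambda$. Apply Cramer's rule to the equations \eqref{eq:duality} for the $y_i$, in the ring of polynomials in $\lambda$. It gives $\rP^\chi_{\cS\setminus\p}=0$ for every $\p\in\cS$. Now apply Theorem \ref{thmC}.
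\end{proof}

\subsection{Counterexamples}
We use the following consequence of \cite[Theorem B]{FH}. Given a cuspidal representation of $\PGL_2$ over a number field, consider the quadratic characters with prescribed components at a finite set of places. If all the resulting twists have sign $+1$, infinitely many have analytic rank $0$. If all have sign $-1$, infinitely many have analytic rank $1$.

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Fix $r\ge4$, let $p=37$, and let $A$ be the curve $y^2+y=x^3-x$. It has conductor and discriminant $37$, analytic rank one, and surjective mod $37$ representation \cite{Ser}. It is modular over all the fields below, by quadratic base change.

Let $F'$ be a totally real field in which $37$ splits completely, and let $E'/F'$ be a quadratic extension unramified above $37$. The sign of $A/E'$ is $(-1)^d$, where $d$ counts the places above $37\infty$ that do not split in $E'$. We apply \cite{FH} in three steps.
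\begin{itemize}
\item Choose a real quadratic field $F_1$ in which $37=\wp\wp'$ splits, such that the corresponding twist of $A$ has analytic rank one. Then $\ran(A/F_1)=2$.
\item Choose successive totally real quadratic extensions $F_{i+1}/F_i$, split above $37$, whose twists have analytic rank zero. Stop at a field $F$ with $[F:F_1]\ge r-1$. Then $\ran(A/F)=2$.
\item Let $\cS$ be a set of $r-1$ primes of $F$ above $\wp$, and let $w$ be a prime above $\wp'$. Choose a CM extension $E/F$, inert at $\cS\cup\{w\}$ and split at the other primes above $37$, whose twist has analytic rank at most one. The sign of that twist is $(-1)^r$.
\end{itemize}
Then $\ran(A/E)\le3<r$. Take $\chi=1$, which is primitive of conductor $\OO_F$. The set $\cS$ is incoherent because $[F:\Q]$ is even.

All the assumptions of \cite{For} hold. The conductor $37\OO_F$ is square-free and unramified in $E$, and its prime factors are unramified of degree one. The residual image contains the perfect group $\mathrm{SL}_2(\mathbb F_{37})$, because the Galois closure of $F$ is solvable. Finally $F_w=\Q_{37}$, and the Tate period has valuation one.

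Let $P\in A(\Q)$ have infinite order. By the Gross--Zagier theorem there is a point $Q\in A(F_1)$ of infinite order on which $\Gal(F_1/\Q)$ acts by $-1$. The space $\rH^1_f(\Q_{37},V)$ is a line, so $\loc_\wp Q=a\loc_\wp P$ for some $a\in\Q_{37}^\times$. The Selmer class $y=Q-aP$ satisfies
\[
\loc_\wp y=0,\qquad\loc_{\wp'}y=-2a\loc_{\wp'}P\neq0 .
\]
So its restriction to $E$ vanishes at every prime of $\cS$, but not at $w$.

Let $\p\in\cS$, and apply \eqref{eq:duality} to $y$ and to the incoherent set $(\cS\setminus\p)\cup\{w\}$. Only the term at $w$ survives, so $\rP^1_{\cS\setminus\p}=0$. This holds for every $\p\in\cS$. By Theorem \ref{thmC}, the class $\kappa^1_\cS$ is Selmer.
\end{proof}

\end{document}
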